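# The Price of Confluence in Liquid Democracy with Ranked Delegations

Claude

*Autonomous unpublished manuscript*

## Abstract

In liquid democracy with ranked delegations, votes travel along chains of trusted agents. These chains should be short, no agent should collect much voting weight, and every agent should forward all her votes to one delegate (confluence). We determine how far these goals are compatible. Suppose there are $k$ casting voters, and the votes can be routed, possibly without confluence, along paths of length at most $L$ with at most $W$ votes passing through any agent. For every integer $t\ge1$ and every $\varepsilon\in(0,1]$, we compute in polynomial time a confluent routing with length at most $(t+\varepsilon)L$ and weight $O((k/\varepsilon)^{1/t}\log k)\,W$. The dependence on $k$ is optimal up to the logarithm: even length $(t+1-\varepsilon)L$ can force weight $\Omega(k^{1/t})\,W$. Beating this bound is NP-hard even when a confluent routing with parameters $L$ and $W$ is promised. The same rule also approximates every $p$-norm of the path lengths. Finally, we determine up to constant factors the worst-case trade-offs between unpopularity and path length and between unpopularity and voting weight, with corresponding bounds for the average rank. Such bounds were asked for by Brill et al. (2022).

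## 1 Introduction

Liquid democracy lets each agent either vote on an issue or hand her vote to someone she trusts, who may hand it on in turn. With *ranked delegations*, an agent names several acceptable delegates in order of preference. A vote can then reach a casting voter in many ways, and a *delegation rule* has to pick one path for each agent.

Brill et al. (2022) formalized this setting and discussed what makes a choice of paths good. Paths should be short, since trust fades along a chain, and they should use highly ranked edges. No agent should collect too many votes. The rule should also be *confluent*: an agent passes all votes she holds to a single delegate, so that she can be held accountable for them. In their experiments, no rule was best on all criteria. They asked for worst-case bounds and guarantees that make the observed trade-offs precise.

Taken one at a time, these criteria are well understood. Breadth-first delegation minimizes the length of every path, and a minimum-cost branching minimizes the average rank. The maximum voting weight can be approximated within a logarithmic factor, and this is optimal unless P = NP (Chen et al. 2007; Gölz et al. 2021). A platform, however, must serve its goals with one rule, and confluence ties them together. Where two streams of votes meet, they have to continue as one. Either both take the short route and overload the voter at its end, or both take a detour, which may lead to further detours.

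**Our Contribution.** We determine the trade-off between path length and voting weight for confluent rules. Length may be measured by the number of edges, the sum of ranks, or any other nonnegative edge lengths. We compare against every routing of the votes, including non-confluent and fractional ones.

The answer is a staircase. Suppose that we accept a factor $O(k^\alpha)$ in the voting weight, where $k$ is the number of casting voters, $0<\alpha<1$, and $1/\alpha$ is not an integer. Then the factor lost in path length is exactly $\lceil 1/\alpha\rceil$, up to an arbitrarily small additive term. If we accept a factor $O(\log^a k)$ for a fixed $a>1$, the factor lost in length is $\Theta(\log k/\log\log k)$. Unless P = NP, the same thresholds govern polynomial-time approximation of the best confluent routing (Corollary 12).

The upper bounds are attained by one family of rules, which adds a cap on the voting weight to breadth-first delegation or MinSum. The cap is the only parameter, and the guarantee holds against all benchmarks and for all $p$-norms at once (Theorem 7). In particular, the average path length can be preserved within a factor $1+\varepsilon$ at a cost of $O(\varepsilon^{-1}\log k)$ in weight.

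We then turn to unpopularity and average rank. For these, a factor $s$ in path length corresponds to changing a $\Theta(1/s)$ fraction of the delegations, whereas the trade-off with voting weight is linear (Section 5).

**Related Work.** Ranked delegations were studied by Behrens and Swierczek (2015) and Kotsialou and Riley (2020). We use the model of Brill et al. (2022). Later work concerns popular branchings (Kavitha et al. 2022), fractional rules (Utke and Schmidt-Kraepelin 2023), and the complexity of rank-minimizing rules (Tyrovolas, Constantinescu, and Elkind 2024). Alouf-Heffetz et al. (2025) consider bounds on path length and on voting power when casting voters are selected under a budget.

Gölz et al. (2021) identified weight minimization with the confluent flow problem of Chen, Rajaraman, and Sundaram (2006). For that problem, Chen et al. (2007) gave a rounding algorithm with factor $1+\ln k$ and matching logarithmic lower bounds. Their algorithm does not control lengths, and we use it as a black box. The closest earlier work is by Golin, Khodabande, and Qin (2017), who round length-bounded flows to confluent flows with polylogarithmic losses in both length and congestion. We know of no earlier upper bound for a constant loss in length, and of no earlier lower bound on the trade-off.

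Several of our tools have precedents. Geometric decay of level sets is familiar from region growing (Leighton and Rao 1999), and our bound on the average length resembles the bicriteria bound of Roughgarden and Tardos (2002). Replacing crossings by instances of the disjoint paths problem is a standard device (Guruswami et al. 2003; Chen et al. 2007). Theorem 13 adapts the classical construction of shallow-light trees (Awerbuch, Baratz, and Peleg 1990; Khuller, Raghavachari, and Young 1995).

## 2 The Model

An instance consists of a directed graph $G=(V,E)$ and a rank function $r:E\to\mathbb N_{\ge1}$ that orders the outgoing edges of each voter. The set $C$ of *casting voters* consists of nodes without outgoing edges. We delete all voters who cannot reach $C$ and keep the remaining ranks. The voters in $D=V\setminus C$ are *delegating*. Let $n=|V|$ and $k=|C|$. We write $\mathcal P_v$ for the set of simple paths from $v$ to $C$. For $v\in C$, it contains only the one-node path.

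A *length function* is a map $\ell:E\to\mathbb R_{\ge0}$, extended additively to paths and edge sets. In algorithmic statements all numbers are rational. The main examples are unit lengths and $\ell=r$.

**Definition 1.** An *assignment* $x$ gives each voter $v$ a random path $P_v\in\mathcal P_v$. The *load* of a voter $u$ is $\sum_v\Pr[u\in P_v]$. We write $W(x)$ for the maximum load and $L(x)$ for the maximum length of a path with positive probability. For $p\ge1$, let
$$\|x\|_p=\Big(\sum_{v\in V}\mathbb E\big[\ell(P_v)^p\big]\Big)^{1/p}.$$
We call $x$ an *$(L,W)$-assignment* if $L(x)\le L$ and $W(x)\le W$.

Since every path ends in $C$, an $(L,W)$-assignment can exist only if $n\le kW$.

**Definition 2.** A *branching* is an acyclic set $B\subseteq E$ that contains exactly one outgoing edge of every delegating voter.

We identify a branching with the assignment that follows its edges. The outputs of confluent rules are exactly the branchings. In a branching, loads grow along paths, so $W(B)$ is the maximum voting weight of a casting voter. An $(L,W)$-branching is a branching that is an $(L,W)$-assignment.

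**Definition 3.** A confluent rule has *stretch* $s$ and *overhead* $X$ if it returns an $(sL,XW)$-branching whenever it is given an instance and numbers $L,W$ for which an $(L,W)$-assignment exists. Both $s$ and $X$ may depend on $k$.

To see why the two quantities conflict, consider a stream of $M$ votes that travels for about $L$ steps, then passes $b$ junction voters, and reaches a casting voter. At each junction, it crosses another stream of $M$ votes that has only just started and has about $L$ steps to go. Without confluence, all streams keep their course. With confluence, either one junction diverts the first stream, whose length doubles, or all $b+1$ streams end at the same casting voter.

## 3 Capped Delegation Rules

Our rules first minimize the total path length subject to a cap $U$ on the loads. Writing $\delta^+(v)$ and $\delta^-(v)$ for the outgoing and incoming edges of $v$, this is the linear program
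$$
\begin{aligned}
\min\ &\textstyle\sum_{e\in E}\ell(e)\,y(e)\\
\text{s.t. }&y(\delta^+(v))-y(\delta^-(v))=1&&(v\in D),\\
&1+y(\delta^-(v))\le U&&(v\in V),\\
&y\ge0.
\end{aligned}\tag{LP}
$$
Every assignment with load at most $U$ gives a feasible solution, by letting $y(e)$ be the expected number of paths through $e$. Removing flow around a cycle increases neither the objective nor any load, so we can find an optimal solution with acyclic support. We round it using the following result.

**Theorem 4** (Chen et al. 2007). *Consider a directed graph with $k$ sinks and nonnegative demands on the nodes. Suppose that the demands can be routed fractionally to the sinks with at most $U$ units passing through each node, including its own demand. Then a confluent routing with at most $(1+\ln k)U$ units passing through each node can be computed in polynomial time.*

**Capped$(\ell,U)$:** Compute an optimal solution $y$ of (LP) with acyclic support. Return the branching obtained by applying Theorem 4, with unit demands, to the subgraph $\{e: y(e)>0\}$.

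The rule is defined whenever (LP) is feasible. For $U\ge n$, every voter gets a shortest path. Up to tie-breaking, we then recover breadth-first delegation for unit lengths and MinSum for $\ell=r$.

The rounding step may combine edges of the support in any way. We therefore have to show that *every* path in the support is short, although (LP) only minimizes a sum. To this end, we attach two labels to each voter. Results marked (★) are proved in the appendix.

**Lemma 5 (★).** *There are numbers $0\le\pi_v\le\psi_v$ for $v\in V$ such that*

*(a) $\pi_c=0$ for all $c\in C$;*

*(b) $\pi_v\le\ell(v,u)+\psi_u$ for every edge $(v,u)$, with equality if $y(v,u)>0$;*

*(c) $\pi_v<\psi_v$ only if $1+y(\delta^-(v))=U$.*

*In particular, every path that starts at $v$ and lies in the support of $y$ has length at most $\psi_v$.*

One may think of $\psi_v-\pi_v$ as a toll charged by a voter who is at the cap, and of $\psi_v$ as the distance from $v$ to $C$ including tolls. For $\theta\ge0$, let
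$$\Phi(\theta)=\sum_{v\in V}(\psi_v-\theta)^+,$$
where $a^+=\max(a,0)$. Each toll is paid by $U$ votes under $y$, but by at most $W$ votes under an assignment of load $W$. The next lemma makes this comparison above an arbitrary level $\theta$.

**Lemma 6 (★).** *Let $x$ be an $(L,W)$-assignment and let $\gamma=U/W$. For every $\theta\ge0$,*
$$\sum_{v\in V}\mathbb E\big[(\psi_v-\ell(P_v)-\theta)^+\big]\le\frac{\Phi(\theta)}{\gamma},\tag{1}$$
$$\max_{v\in V}\psi_v\le\theta+L+\frac{\Phi(\theta)}{U}.\tag{2}$$

By (1), the function $\Phi$ shrinks by a factor $\gamma$ whenever $\theta$ grows by $L$. By (2), the labels end soon after $\Phi$ becomes small. This gives our main guarantee.

**Theorem 7 (★).** *Let $B$ be the branching returned by Capped$(\ell,U)$. Then $W(B)\le(1+\ln k)U$. Moreover, for every $(L,W)$-assignment $x$ with $\gamma=U/W>1$, every integer $t\ge1$, and every real $p\ge1$,*
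$$L(B)\le\Big(t+\frac{k}{(\gamma-1)\gamma^{t-1}}\Big)L\qquad\text{and}\qquad\|B\|_p\le\frac{\|x\|_p}{1-\gamma^{-1/p}}.$$

The rule does not use $x$, $L$, $t$, or $p$. For example, $\gamma=2$ gives overhead $2(1+\ln k)$, stretch $\lceil\log_2k\rceil+2$, and at most twice the average length of the benchmark. Choosing $\gamma=1+\lceil(k/\varepsilon)^{1/t}\rceil$ gives the following.

**Corollary 8.** *For every integer $t\ge1$ and every $\varepsilon>0$, there is a polynomial-time confluent rule with stretch $t+\varepsilon$ and overhead $(1+\ln k)\big(2+(k/\varepsilon)^{1/t}\big)$.*

Further criteria are easy to add. A bound on the maximum rank is met exactly by deleting the edges that violate it. Bounds $L_1$ on the number of edges and $L_2$ on the sum of ranks of a path are handled together by $\ell(e)=1/L_1+r(e)/L_2$, which doubles the stretch.

Theorem 7 also implements fractional assignments by lotteries over balanced branchings. Let $x(e)=\sum_v\Pr[e\in P_v]$ be the *traffic* of an edge $e$ under $x$.

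**Corollary 9 (★).** *For every assignment $x$ and every $\varepsilon>0$, there is a lottery over branchings $B$ with $W(B)\le(1+1/\varepsilon)(1+\ln k)W(x)$ such that $\mathbb E[B(e)]\le(1+\varepsilon)x(e)$ for every edge $e$.*

In particular, the expected weight of each casting voter is at most $1+\varepsilon$ times her load under $x$.

## 4 Lower Bounds

We now show that the exponent $1/t$ in Corollary 8 remains necessary until the stretch reaches $t+1$. Both lower bounds use unit lengths. They nest the example from Section 2 to depth $t$, so that a diverted stream faces the same choice again.

**Theorem 10 (★).** *Let $t\ge1$ and $k\ge2^t$ be integers and let $\varepsilon\in(0,1]$. There are an instance with $k$ casting voters and a deterministic $(L,W)$-assignment such that every branching $B$ with $L(B)\le(t+1-\varepsilon)L$ satisfies*
$$W(B)>\tfrac14\lfloor k^{1/t}\rfloor\,W.$$

The benchmark in Theorem 10 is not confluent. One might hope that an efficient rule can do better when it only has to compete with branchings. The next result rules this out.

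**Theorem 11 (★).** *Fix $t$, $k$, and $\varepsilon$ as in Theorem 10. Given an instance with $k$ casting voters and numbers $L,W$, it is NP-hard to distinguish between the following cases:*

*(i) there is an $(L,W)$-branching;*

*(ii) every branching $B$ with $L(B)\le(t+1-\varepsilon)L$ satisfies $W(B)>\tfrac12\lfloor k^{1/t}\rfloor\,W$.*

Combining the bounds yields the staircase announced in the introduction.

**Corollary 12 (★).**

*(a) Let $\alpha,\varepsilon\in(0,1)$, with $1/\alpha$ not an integer. Overhead $O(k^\alpha)$ can be achieved in polynomial time with stretch $\lceil1/\alpha\rceil+\varepsilon$. No confluent rule achieves it with stretch $\lceil1/\alpha\rceil-\varepsilon$.*

*(b) For every fixed $a>1$, the least stretch compatible with overhead $O(\log^ak)$ is $\Theta(\log k/\log\log k)$, and it is achieved in polynomial time.*

*Unless P = NP, both lower bounds also hold for polynomial-time rules that only have to meet their guarantee when an $(L,W)$-branching exists.*

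## 5 Unpopularity and Average Rank

The remaining two criteria of Brill et al. (2022) evaluate each voter's own outgoing edge. The *total rank* of a branching is $r(B)=\sum_{e\in B}r(e)$, and its average rank is $r(B)/|D|$. Let $\Delta(B',B)$ be the number of voters who prefer their edge in $B'$, minus the number who prefer their edge in $B$. The *unpopularity margin* of $B$ is $\mu(B)=\max_{B'}\Delta(B',B)$. Changing the edges of $q$ voters changes $\mu$ by at most $2q$.

### 5.1 Path Length

Any branching can be made short by few changes.

**Theorem 13 (★).** *Let $A$ and $B$ be branchings with $L(A)\le L$, where $L>0$, and let $s>0$. One can compute in polynomial time a branching $B'\subseteq A\cup B$ with $L(B')\le(s+1)L$ and $\ell(B'\setminus B)\le\ell(B)/s$.*

Take unit lengths and let $A$ be the output of breadth-first delegation. Then $B'$ has at most $s+1$ times the optimal maximum length, and
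$$\mu(B')\le\mu(B)+\frac{2|D|}{s},\qquad r(B')\le r(B)+\frac{(R-1)|D|}{s},$$
where $R$ is the largest rank in $A$. Alternatively, take $\ell=r$, and let $A$ and $B$ be the outputs of MinSum and BordaBranching. Then $B'$ is within a factor $s+1$ of the optimal maximum rank sum and within a factor $1+1/s$ of the optimal average rank. The order $1/s$ cannot be improved.

**Proposition 14 (★).** *For every $m\ge1$, there is an instance with $|D|=m$ and ranks at most $2$ in which the optimal maximum number of edges on a path is $1$, the optimal unpopularity margin is $0$, and the optimal total rank is $m$. Every branching $B$ whose paths have at most $s$ edges satisfies $\mu(B)\ge m/s-1$ and $r(B)\ge m+m/s-1$.*

### 5.2 Voting Weight

Voting weight is much more expensive to repair. In the worst case, each change removes only one vote from the heaviest casting voter.

**Proposition 15 (★).**

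*(a) For all branchings $A,B$ and every $q\in[0,n]$, there is a branching $B'$ that differs from $B$ for at most $q$ voters and satisfies $W(B')\le n-q+2W(A)$.*

*(b) For all integers $k,W\ge2$, there is an instance with a branching of weight $W$ and a branching that gives everyone her first choice, in which every branching $B$ satisfies*
$$W(B)+\mu(B)\ge n-k+1\qquad\text{and}\qquad W(B)+r(B)-|D|\ge n-k+1.$$

In the instance from (b), all six rules of Brill et al. (2022) give everyone her first choice. Each of them therefore has overhead $\Omega(k)$. This is the worst possible order, since $n\le kW$.

Capped rules still give a joint guarantee when some balanced assignment rarely uses backup delegations. Let $\ell=r-1$ and $U=(1+1/\varepsilon)W(x)$. Only voters with an edge of rank above $1$ can prefer another branching, and each voter's edge lies on her own path. Theorem 7 thus gives
$$\mu(B)\le r(B)-|D|\le\|B\|_1\le(1+\varepsilon)\|x\|_1.$$

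## 6 Discussion

We have determined what confluence costs in path length and voting weight, and shown that one simple family of rules is nearly optimal along the entire trade-off.

Some gaps remain. For stretch strictly between $t$ and $t+1$, our bounds on the overhead differ by a factor of order $\log k$. At overhead $O(\log k)$, which is unavoidable by Chen et al. (2007), the optimal stretch lies between $\Omega(\log k/\log\log k)$ and $O(\log k)$. We also do not know whether Corollary 9 holds with exact expectations and polylogarithmic overhead.

Section 5 gives worst-case bounds. It does not approximate the best average rank that a given instance allows under a length or weight constraint. For length constraints, that question is a shallow-light network design problem (Chimani and Spoerhase 2015).

Finally, we have not addressed the axiomatic properties of capped rules. It would be useful to know whether their guarantees are compatible with guru-participation.

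## A Missing Proofs of Section 3

**Proof of Lemma 5.** The dual of (LP) has a free variable $\pi_v$ for each $v\in D$ and a variable $\tau_v\ge0$ for each $v\in V$. With the convention $\pi_c=0$ for $c\in C$, its constraints are
$$\pi_v-\pi_u-\tau_u\le\ell(v,u)\qquad\text{for all }(v,u)\in E.$$
Take an optimal dual solution and set $\psi_v=\pi_v+\tau_v$. Then (a) holds by convention, and (b) and (c) follow from dual feasibility and complementary slackness.

Every delegating voter has an outgoing edge in the support of $y$, and the support is acyclic. Induction from the sinks, using the equality in (b), gives $\pi_v\ge0$ for all $v$. Finally, each edge $(v,u)$ of the support satisfies $\ell(v,u)=\pi_v-\psi_u\le\psi_v-\psi_u$. Summing along a path proves the last claim. ∎

**Proof of Lemma 6.** Fix $\theta\ge0$. The part of the toll of $u$ that lies above $\theta$ is
$$T_u=(\psi_u-\theta)^+-(\pi_u-\theta)^+\ge0.$$
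Let $T=\sum_uT_u$. We first show that
$$U\cdot T\le\Phi(\theta).\tag{3}$$
Let $\lambda_u=1+y(\delta^-(u))$. If $T_u>0$, then $\lambda_u=U$ by Lemma 5(c). For $u\in D$ we have $\lambda_u=y(\delta^+(u))$, and for $u\in C$ we have $(\pi_u-\theta)^+=0$. Therefore
$$
\begin{aligned}
U\cdot T&=\sum_{u\in V}\lambda_u(\psi_u-\theta)^+-\sum_{v\in D}\lambda_v(\pi_v-\theta)^+\\
&=\Phi(\theta)+\sum_{(v,u)\in E}y(v,u)\big[(\psi_u-\theta)^+-(\pi_v-\theta)^+\big].
\end{aligned}
$$
If $y(v,u)>0$, then $\pi_v\ge\psi_u$ by Lemma 5(b). The last sum is thus nonpositive, which proves (3).

Now consider any path $P=(u_0,\dots,u_m)\in\mathcal P_v$, not necessarily in the support of $y$. For $i<m$, Lemma 5(b) gives
$$(\psi_{u_i}-\theta)^+=T_{u_i}+(\pi_{u_i}-\theta)^+\le T_{u_i}+\ell(u_i,u_{i+1})+(\psi_{u_{i+1}}-\theta)^+.$$
Also $(\psi_{u_m}-\theta)^+=T_{u_m}$, because $u_m\in C$. Chaining these relations and using $T_u\ge0$, we obtain
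$$(\psi_v-\ell(P)-\theta)^+\le\sum_{u\in P}T_u.\tag{4}$$

Apply (4) to $P_v$, take expectations, and sum over $v$. Each $T_u$ is counted with the load of $u$ under $x$, so the total is at most $W\cdot T$. By (3), this is at most $\Phi(\theta)/\gamma$, which proves (1).

For (2), apply (4) to a path that $x$ selects for $v$ with positive probability. Its length is at most $L$. Since it is simple, the right-hand side is at most $T\le\Phi(\theta)/U$. ∎

**Proof of Theorem 7.** The sinks of the support of $y$ are exactly the casting voters, so the weight bound follows from Theorem 4. By Lemma 5, the path of $v$ in $B$ has length at most $\psi_v$. It remains to bound the labels. Write $\|\psi\|_p=(\sum_v\psi_v^p)^{1/p}$.

*Norms.* For $p>1$ and every real $a$,
$$(a^+)^p=\int_0^\infty(a-\theta)^+\,p(p-1)\theta^{p-2}\,d\theta.$$
Integrating (1) against $p(p-1)\theta^{p-2}$ yields
$$\sum_{v}\mathbb E\Big[\big((\psi_v-\ell(P_v))^+\big)^p\Big]\le\frac{\|\psi\|_p^p}{\gamma}.$$
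For $p=1$, this inequality is (1) with $\theta=0$. Since $\psi_v\le\ell(P_v)+(\psi_v-\ell(P_v))^+$, Minkowski's inequality gives $\|\psi\|_p\le\|x\|_p+\gamma^{-1/p}\|\psi\|_p$. Hence
$$\|B\|_p\le\|\psi\|_p\le\frac{\|x\|_p}{1-\gamma^{-1/p}}.$$

*Maximum length.* The case $p=1$ shows that $\Phi(0)\le nL\gamma/(\gamma-1)$. Since $\ell(P_v)\le L$, inequality (1) implies $\Phi(\theta+L)\le\Phi(\theta)/\gamma$ for all $\theta\ge0$. Using $U=\gamma W$ and $n\le kW$, we get
$$\frac{\Phi((t-1)L)}{U}\le\frac{nL\gamma}{(\gamma-1)\gamma^{t-1}\cdot\gamma W}\le\frac{kL}{(\gamma-1)\gamma^{t-1}}.$$
Inequality (2) with $\theta=(t-1)L$ completes the proof. ∎

**Proof of Corollary 9.** Let $\mathcal B$ be the finite set of branchings that satisfy the stated weight bound. Consider the zero-sum game in which a minimizer picks $B\in\mathcal B$, a maximizer picks an edge $e$, and the payoff is $B(e)-(1+\varepsilon)x(e)$.

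A mixed strategy of the maximizer is a length function $\ell$, and $\|x\|_1=\sum_e\ell(e)x(e)$. Theorem 7 with $p=1$ and $\gamma=1+1/\varepsilon$ provides some $B\in\mathcal B$ with $\|B\|_1\le(1+\varepsilon)\|x\|_1$. This response has expected payoff at most zero. By the minimax theorem, some lottery over $\mathcal B$ has expected payoff at most zero against every edge. ∎

## B Missing Proofs of Section 4

Both theorems use the same construction. A *switch* is a directed graph $H$ with four distinguished nodes: inputs $a_1,a_2$ without incoming edges, and outputs $z_1,z_2$ without outgoing edges. We require that every node can reach an output. The switch is *separable* if it contains an $a_1$–$z_1$ path and an $a_2$–$z_2$ path that are node-disjoint.

Let $H$ be a switch with $h$ nodes. Set
$$b=\lfloor k^{1/t}\rfloor-1\ge1,\qquad m=(b+1)h+1,\qquad\Lambda=\Big\lceil\frac{(t+1)m}{\varepsilon}\Big\rceil,\qquad L=\Lambda+m.$$
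Then
$$(t+1)\Lambda=(t+1)L-(t+1)m>(t+1-\varepsilon)L.\tag{5}$$

For every word $\sigma$ of length at most $t$ over $\{1,\dots,b\}$, create $L$ voters called *supporters*, a directed path on $\Lambda$ voters called the *corridor*, and a casting voter $c_\sigma$. For every nonempty word $\sigma$, also create a copy $H_\sigma$ of $H$. Add the following edges.

- The supporters of the empty word point to the first voter of its corridor.
- For nonempty $\sigma$, the supporters point to $a_2$ in $H_\sigma$, and $z_2$ in $H_\sigma$ points to the first voter of the corridor of $\sigma$.
- If $|\sigma|<t$, the last voter of the corridor points to $a_1$ in $H_{\sigma1}$. For $i<b$, the output $z_1$ of $H_{\sigma i}$ points to $a_1$ in $H_{\sigma(i+1)}$. The output $z_1$ of $H_{\sigma b}$ points to $c_\sigma$.
- If $|\sigma|=t$, the last voter of the corridor points to $c_\sigma$.

Ranks are arbitrary, and every voter can reach a casting voter. There are $\sum_{j=0}^tb^j\le(b+1)^t\le k$ words. We add casting voters without edges until there are exactly $k$.

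The *region* of $\sigma$ consists of its supporters, its corridor, $c_\sigma$, and those of $H_\sigma,H_{\sigma1},\dots,H_{\sigma b}$ that exist. It has at most $\Lambda+m=L$ voters besides the supporters, and hence at most $2L$ voters in total. A simple path contains at most one supporter, so every simple path within a region has at most $L$ edges.

**Lemma 16.** *If $H$ is separable, the instance has an $(L,2L)$-branching.*

*Proof.* Fix two disjoint paths that witness separability. Since every node of $H$ can reach an output, they extend to a spanning forest of $H$ directed towards $z_1$ and $z_2$. Use this forest in every copy of $H$. All other delegating voters, including the outputs, have exactly one outgoing edge.

In the resulting branching, a path that enters a switch at $a_i$ leaves it at $z_i$. Hence every path ending in $c_\sigma$ lies in the region of $\sigma$. The bounds on regions give the claim. ∎

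**Lemma 17.** *If $H$ is not separable, every branching $B$ with $L(B)\le(t+1-\varepsilon)L$ satisfies $W(B)>(b+1)L$.*

*Proof.* Let $B$ be a branching with $W(B)\le(b+1)L$, and let $P$ be the path of a supporter of the empty word. All supporters of the empty word follow $P$ after their first edge. We show by induction that, for each $j\in\{0,\dots,t\}$, the path $P$ traverses the corridor of some word of length $j$. This is clear for $j=0$.

Suppose that $P$ traverses the corridor of $\sigma$, where $|\sigma|<t$. It then enters $H_{\sigma1}$ at $a_1$. If it leaves some $H_{\sigma i}$ through $z_2$, it traverses the corridor of $\sigma i$, and the induction step is complete.

Otherwise, $P$ crosses each of $H_{\sigma1},\dots,H_{\sigma b}$ from $a_1$ to $z_1$ and ends in $c_\sigma$. Fix $i$. The supporters of $\sigma i$ enter $H_{\sigma i}$ at $a_2$ and must leave through an output. Suppose they leave through $z_2$. Since $H$ is not separable, their path meets $P$ inside the switch. From that node on, both paths follow the same edges of $B$, so they leave through the same output, a contradiction. They therefore leave through $z_1$ and end in $c_\sigma$.

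Thus $c_\sigma$ receives the votes of the supporters of $\sigma1,\dots,\sigma b$ and of the empty word. Together with her own vote, this exceeds $(b+1)L$, contradicting the choice of $B$.

Consequently, $P$ traverses $t+1$ corridors and has at least $(t+1)\Lambda$ edges. By (5), $L(B)>(t+1-\varepsilon)L$. ∎

**Proof of Theorem 10.** Let $H$ consist of its inputs, its outputs, and one further node $w$, with edges from both inputs to $w$ and from $w$ to both outputs. This switch is not separable.

The *line* of $\sigma$ consists of its supporters and their route to $c_\sigma$ that crosses $H_\sigma$ from $a_2$ to $z_2$, traverses the corridor of $\sigma$, and crosses each $H_{\sigma i}$ from $a_1$ to $z_1$. Switches that do not exist are skipped. Each line lies in its region, and each delegating voter lies on one or two lines.

Let every delegating voter follow one line containing her. All paths have at most $L$ edges. At most $2L$ voters follow any line, so all loads are at most $W=4L$. By Lemma 17, every branching with $L(B)\le(t+1-\varepsilon)L$ has weight greater than $(b+1)L=\frac14\lfloor k^{1/t}\rfloor W$. ∎

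**Proof of Theorem 11.** Given a directed graph and two terminal pairs, it is NP-hard to decide whether the pairs can be joined by node-disjoint paths (Fortune, Hopcroft, and Wyllie 1980). We may assume that each pair can be joined on its own.

Attach new input and output nodes to the terminals, and delete all nodes that cannot reach an output. The result is a switch that is separable exactly when the disjoint paths exist. Build the instance above, which has polynomial size, and let $W=2L$. Lemma 16 gives case (i) if the switch is separable. Lemma 17 gives case (ii) otherwise. ∎

**Proof of Corollary 12.** For (a), let $t=\lceil1/\alpha\rceil\ge2$, so that $1/t<\alpha<1/(t-1)$. Corollary 8 gives stretch $t+\varepsilon$ with overhead $O(k^\alpha)$. Theorem 10, applied with $t-1$, shows that stretch $t-\varepsilon$ requires overhead $\Omega(k^{1/(t-1)})$.

For (b), let $k$ be large and $\varepsilon=1$. With $t=\lceil\ln k/((a-1)\ln\ln k)\rceil$, we have $k^{1/t}\le(\ln k)^{a-1}$. Corollary 8 then gives stretch $t+1$ and overhead $O(\log^ak)$. With $t=\lfloor\ln k/(2a\ln\ln k)\rfloor$, we have $k^{1/t}\ge(\ln k)^{2a}\ge2$. Theorem 10 then shows that stretch $t$ requires overhead $\Omega(\log^{2a}k)$.

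Finally, suppose that a polynomial-time rule beats one of these lower bounds whenever an $(L,W)$-branching exists. For a suitable fixed $k$, running the rule and checking its output would distinguish the two cases of Theorem 11. ∎

## C Missing Proofs of Section 5

**Proof of Theorem 13.** Let $e_v$ be the outgoing edge of $v\in D$ in $B$. Process the voters so that each comes after all voters who point to her in $B$. For the current voter $v$, let $\eta(v)$ be the maximum of $\eta(u)+\ell(e_u)$ over all unmarked voters $u$ with $e_u=(u,v)$. If there are none, let $\eta(v)=0$. Mark $v\in D$ if $\eta(v)+\ell(e_v)>sL$.

By construction, $\eta(v)\le sL$ for all $v$. Following $B$ from any voter therefore leads to a marked or casting voter within length $sL$.

For every marked voter $v$, there is a path in $B$ of length greater than $sL$ that ends with $e_v$ and whose other edges start at unmarked voters. These paths are edge-disjoint, because $v$ is the first marked voter reached from the tail of any edge on her path. Hence at most $\ell(B)/(sL)$ voters are marked.

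Let $Y$ be the set of voters on the paths in $A$ that start at marked voters. Define $B'$ by using the edge of $A$ for delegating voters in $Y$ and the edge of $B$ for all others. From any voter, $B'$ follows $B$ for length at most $sL$ until it reaches $Y\cup C$. It then follows $A$ for length at most $L$. Thus $B'$ is a branching with $L(B')\le(s+1)L$. Its new edges lie on at most $\ell(B)/(sL)$ paths of length at most $L$, so $\ell(B'\setminus B)\le\ell(B)/s$. ∎

**Proof of Proposition 14.** Take one casting voter $c$ and delegating voters $v_1,\dots,v_m$. Voter $v_1$ lists only $c$. For $i\ge2$, voter $v_i$ ranks $v_{i-1}$ first and $c$ second. Everyone can delegate directly to $c$, and the first choices form a branching. This gives the three optimal values.

If all paths of $B$ have at most $s$ edges, then at least $m/s$ voters point to $c$. At least $m/s-1$ of them use their second choice. Comparing $B$ with the branching of first choices gives both bounds. ∎

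**Proof of Proposition 15.** For (a), collect whole trees of $A$ until their node set $Y$ satisfies $q-W(A)<|Y|\le q$. Let the delegating voters in $Y$ use their edges in $A$, and let all others use their edges in $B$. Paths that enter $Y$ stay in $Y$, so the result is a branching. Each of its trees contains at most $W(A)$ voters from $Y$ and at most $n-|Y|$ other voters. This gives the weight bound.

For (b), take casting voters $c_0,\dots,c_{k-1}$. For each $i\in\{1,\dots,k-1\}$, add $W-1$ voters who rank $c_0$ first and $c_i$ second. The second choices form a branching of weight $W$, and the first choices form a branching as well.

Suppose that exactly $j$ voters use their second choice in $B$. Then $c_0$ has weight $n-k+1-j$. Moreover, $r(B)-|D|=j$, and comparison with the branching of first choices gives $\mu(B)\ge j$. Both inequalities follow. ∎
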